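\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{clique-precise}{Theorem 1}
\newtheorem*{col-precise}{Theorem 2}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\E}{E}

\title{Testing Graph Properties with the Independence Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blais and Seth used the graph container method to prove that a sample of $\tilde O(\rho^3/\epsilon^2)$ vertices suffices to test whether a dense graph has a clique on $\rho n$ vertices. We give a short, self-contained proof of their theorem that needs no fingerprints, containers, Chernoff bound, or union bound. Soundness follows from one application of Markov's inequality to the independence polynomial of the sample. The polynomial is controlled by a single observation: a vertex set that maximizes it, after paying a fixed price per vertex, has small maximum degree. The proof saves one logarithmic factor over the bound stated by Blais and Seth. The same observation also yields their $\tilde O(k/\epsilon)$ bound for testing $k$-colorability.
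\end{abstract}

\section{Introduction}

How many random vertices of a graph do we need to see in order to tell whether it has a large clique, or whether it can be colored with $k$ colors? Both questions go back to Goldreich, Goldwasser, and Ron~\cite{GGR98}, who posed them in the following model.

An $n$-vertex graph $G=(V,E)$ is \emph{$\epsilon$-far} from a property $\Pi$ if it differs from every graph on $V$ with that property in at least $\epsilon n^2$ vertex pairs. A \emph{canonical $\epsilon$-tester} draws a uniformly random set $S\subseteq V$ of $s$ vertices and sees only $G[S]$. With probability at least $2/3$, it must accept if $G$ has $\Pi$ and reject if $G$ is $\epsilon$-far from $\Pi$. The least $s$ for which such a tester exists is the \emph{sample complexity} $\mathcal S_\Pi(n,\epsilon)$.

\subsection{Testing Cliques}

A graph has the \textsc{$\rho$-Clique} property if some $\rho n$ of its vertices form a clique, and the \textsc{$\rho$-IndepSet} property if some $\rho n$ of them form an independent set. Here $\rho n$ is a positive integer, and both $\rho$ and $\epsilon$ may depend on $n$. Complementing the graph turns one testing problem into the other.

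The first upper bound on the sample complexity was $\tilde O(\rho/\epsilon^4)$~\cite{GGR98}. Feige, Langberg, and Schechtman~\cite{FLS04} lowered it to $\tilde O(\rho^4/\epsilon^3)$ and proved a lower bound of $\tilde\Omega(\rho^3/\epsilon^2)$. Blais and Seth~\cite{BS25} closed the gap with the following theorem, for which our main contribution is a new proof.

\begin{theorem}[Blais and Seth]\label{thm:clique}
$\mathcal S_{\rho\textsc{-Clique}}(n,\epsilon)=\tilde O(\rho^3/\epsilon^2)$.
\end{theorem}

The precise bound in~\cite{BS25} is $O(\frac{\rho^3}{\epsilon^2}\ln^3\frac1\epsilon)$. We obtain $O(\frac{\rho^3}{\epsilon^2}\ln^2\frac\rho\epsilon)$ over the same range of parameters.

Later work on the problem has also used containers. Seth~\cite{Set25} proved a tolerant version of Theorem~\ref{thm:clique} through a more involved container lemma. Grigorescu, Nasa, and Seth~\cite{GNS26} treated hypergraphs with a different container procedure. For graphs their bound is $\tilde O(\rho/\epsilon^2)$, which does not recover the theorem when $\rho$ is small.

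\subsection{Testing Colorability}

For the \textsc{$k$-Colorable} property, the bound $\tilde O(k^2/\epsilon^3)$ of~\cite{GGR98} was followed by $\tilde O(k/\epsilon^2)$, due to Alon and Krivelevich~\cite{AK02}, and by $\tilde O(k^6/\epsilon)$, due to Sohler~\cite{Soh12}. The second theorem of~\cite{BS25} improves on all three.

\begin{theorem}[Blais and Seth]\label{thm:col}
$\mathcal S_{k\textsc{-Colorable}}(n,\epsilon)=\tilde O(k/\epsilon)$.
\end{theorem}

Our method gives this theorem with the same precise bound as in~\cite{BS25}, namely $O(\frac k\epsilon\ln^2\frac1\epsilon)$. Refined container arguments have since reduced the logarithmic factors, first in work of Kushnir and Shapira (as reported in~\cite{Xu26}) and then to $O(\frac k\epsilon\ln k)$ by Xu~\cite{Xu26}. We do not recover these refinements.

\subsection{Proof Overview and the Independence Polynomial}

The proof of Theorem~\ref{thm:clique} in~\cite{BS25} runs a greedy algorithm on each independent set to produce a fingerprint and a container. A shrinking lemma yields a trade-off between their sizes, and this trade-off is balanced against a Chernoff bound in a union bound over all fingerprints.

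We never process individual independent sets. We work only with their generating function, the \emph{independence polynomial}
\[
Z_G(\lambda)=\sum_{I\subseteq V\text{ independent}}\lambda^{|I|}.
\]
A fixed set $I$ lies in the sample with probability at most $(s/n)^{|I|}$, so $\E[Z_{G[S]}(z)]\le Z_G(zs/n)$ for every $z>0$. On the other hand, if $G[S]$ has an independent set of size $t$, then the subsets of that set alone contribute $(1+z)^t$ to $Z_{G[S]}(z)$. Markov's inequality therefore gives
\begin{equation}\label{eq:markov}
\Pr\big[G[S]\text{ has an independent set of size at least }t\big]\le\frac{Z_G(zs/n)}{(1+z)^t}.
\end{equation}
We take $z$ of order $\epsilon/\rho^2$ and bound the numerator as follows.

\begin{lemma}[Counting Lemma]\label{lem:count}
Let $G$ be an $n$-vertex graph that is $\epsilon$-far from \textsc{$\rho$-IndepSet}. Let $\lambda>0$, and let $\ell\ge1$ be an integer with $2^\ell\ge\lambda n$ and $\ell(\ell+1)<\lambda n\epsilon/\rho$. Then
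\[
\ln Z_G(\lambda)\le\lambda n\left(\rho-\frac\epsilon\rho\right)+\ell(\ell+1).
\]
\end{lemma}

To prove the lemma, we charge a price for each vertex and keep the subset on which $\ln Z$ minus the total price is largest. This subset has small maximum degree. We then double the price repeatedly and give each vertex a weight proportional to the price at which it is dropped. The total weight bounds $\ln Z_G(\lambda)$, and the weighted graph is sparse. In a graph that is $\epsilon$-far, a sparse weighting has total weight noticeably below $\rho n$.

Several ingredients are borrowed. Bounding an upper tail by counting smaller subsets, as in~\eqref{eq:markov}, is a standard device~\cite{SSS95,JOR04}. Branching on whether a vertex belongs to an independent set, and passing to sets of small maximum degree, are the ideas behind the graph containers of Kleitman and Winston~\cite{KW82} and Sapozhenko~\cite{Sap05}. In proofs of container lemmas, Bernshteyn, Delcourt, Towsner, and Tserunyan~\cite{BDTT19} replaced the algorithm by an extremal choice, and Campos and Samotij~\cite{CS24} used the hard-core model, whose partition function is $Z_G$. Our weights play the role of the random subset in the shrinking lemma of~\cite{BS25}, and we turn them into a set by pipage rounding~\cite{AS04}. In Section~\ref{sect:col}, the rule for coloring a vertex comes from~\cite{BS25}, and the graph on vertex--color pairs is a variant of the one in~\cite{BS24}.

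\subsection{Discussion}

The argument raises two questions.

\paragraph{Hypergraphs.}
The optimal dependence on $\rho$ for testing independent sets in hypergraphs is open~\cite{GNS26}. Inequality~\eqref{eq:markov} holds for hypergraphs without change. Is there a matching analogue of Lemma~\ref{lem:count}?

\paragraph{Tolerant testing.}
The independence polynomial has a natural variant that penalizes edges instead of forbidding them. Can it be used to give a short proof of the theorem of Seth~\cite{Set25}?

\section{The Pruning Method}\label{sect:prune}

Let $H$ be a graph. We write $N[v]$ for the set consisting of $v$ and its neighbors, and $\Delta(B)$ for the maximum degree of $H[B]$, with $\Delta(\emptyset)=0$. For $\lambda>0$, call a positive function $Z$ on the subsets of $V(H)$ \emph{$\lambda$-branching} if
\begin{equation}\label{eq:branch}
Z(B)\le Z(B\setminus\{v\})+\lambda Z(B\setminus N[v])\qquad\text{whenever }v\in B\subseteq V(H).
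\end{equation}
The only example needed for Theorem~\ref{thm:clique} is $Z(B)=Z_{H[B]}(\lambda)$. It satisfies~\eqref{eq:branch} with equality, as we see by splitting the independent sets according to whether they contain $v$.

\subsection{Pruning Lemma}

\begin{lemma}[Pruning Lemma]\label{lem:prune}
Let $Z$ be $\lambda$-branching and let $0<w\le1$. Every $A\subseteq V(H)$ has a subset $B$ with
\[
Z(A)\le Z(B)\,e^{\lambda w|A\setminus B|}\qquad\text{and}\qquad\Delta(B)\le\frac{\ln(1/w)}{\lambda w}.
\]
\end{lemma}

\begin{proof}
Choose $B\subseteq A$ to maximize $Z(B)e^{-\lambda w|B|}$. Comparing $B$ with $A$ gives the first inequality. Now let $v\in B$ have degree $d$ in $H[B]$. Comparing $B$ with the two sets on the right side of~\eqref{eq:branch} gives
\[
Z(B)\le Z(B)\,e^{-\lambda w}+\lambda Z(B)\,e^{-\lambda w(1+d)}.
\]
Hence $1+\lambda w\le e^{\lambda w}\le1+\lambda e^{-\lambda wd}$, and so $e^{\lambda wd}\le1/w$.
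\end{proof}

\subsection{Repeated Pruning}

\begin{lemma}\label{lem:chain}
Let $Z$ be $\lambda$-branching, and let $\ell\ge1$ be an integer such that $H$ has maximum degree at most $2^\ell/\lambda$. There are sets $\emptyset=B_0\subseteq B_1\subseteq\dots\subseteq B_\ell=V(H)$ such that, for $1\le j\le\ell$,
\[
\Delta(B_j)\le\frac{j2^j}{\lambda}\qquad\text{and}\qquad Z(V(H))\le Z(B_j)\exp\Big(\lambda\sum_{i=j+1}^{\ell}2^{1-i}\,|B_i\setminus B_{i-1}|\Big).
\]
\end{lemma}

\begin{proof}
The set $B_\ell=V(H)$ satisfies the degree bound by assumption. For $j=\ell-1,\dots,1$, obtain $B_j$ from Lemma~\ref{lem:prune} with $A=B_{j+1}$ and $w=2^{-j}$, and multiply the resulting bounds on $Z$.
\end{proof}

\section{Testing Cliques and Independent Sets}\label{sect:clique}

We work with independent sets throughout this section. Note that $G$ is $\epsilon$-far from \textsc{$\rho$-IndepSet} exactly when every set of $\rho n$ vertices spans at least $\epsilon n^2$ edges.

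\subsection{Rounding Lemma}

For a weighting $x\in[0,1]^V$, write $|x|=\sum_v x_v$ and $e(x)=\sum_{uv\in E}x_ux_v$.

\begin{lemma}[Rounding Lemma]\label{lem:round}
Let $G$ be $\epsilon$-far from \textsc{$\rho$-IndepSet} and let $0\le d<\epsilon n/\rho$. If $x\in[0,1]^V$ satisfies $e(x)\le d|x|$, then $|x|\le(\rho-\epsilon/\rho)n+d$.
\end{lemma}

\begin{proof}
We first note that $e(y)\ge\epsilon n^2$ for every $y\in[0,1]^V$ with $|y|=\rho n$. Indeed, since $\rho n$ is an integer, a non-integral $y$ has two fractional coordinates $y_u$ and $y_v$. If we add $t$ to $y_u$ and subtract $t$ from $y_v$, then $e(y)$ is a concave function of $t$. So in one of the two directions we can move until $y_u$ or $y_v$ is integral without increasing $e(y)$. Repeating this step leads to the indicator of a set of $\rho n$ vertices.

If $|x|\ge\rho n$, then $y=\rho n\,x/|x|$ has $e(y)\le d\rho n<\epsilon n^2$, which is impossible. So $|x|<\rho n$, and we can raise coordinates of $x$ to get $y\in[0,1]^V$ with $|y|=\rho n$. Each unit of added weight increases $e$ by at most $\rho n$. Thus
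\[
\epsilon n^2\le e(y)\le d\rho n+(\rho n-|x|)\,\rho n,
\]
which rearranges to the claim.
\end{proof}

\subsection{Proof of the Counting Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Apply Lemma~\ref{lem:chain} with $H=G$ and $Z(B)=Z_{G[B]}(\lambda)$. Give each vertex $v\in B_j\setminus B_{j-1}$ the \emph{level} $j$ and the weight $x_v=2^{1-j}$. Since $Z(B_1)\le(1+\lambda)^{|B_1|}\le e^{\lambda|B_1|}$, the case $j=1$ of that lemma gives
\[
\ln Z_G(\lambda)\le\lambda|x|.
\]
Assign each edge to its endpoint of lower level, breaking ties arbitrarily. If an edge is assigned to $v$ and its other endpoint has level $j$, then it lies inside $B_j$. So for each $v$ and $j$ there are at most $\Delta(B_j)\le j2^j/\lambda$ such edges, and
\[
e(x)\le\sum_{v\in V}x_v\sum_{j=1}^{\ell}2^{1-j}\cdot\frac{j2^j}{\lambda}=\frac{\ell(\ell+1)}{\lambda}\,|x|.
\]
Lemma~\ref{lem:round} with $d=\ell(\ell+1)/\lambda$ now gives $\lambda|x|\le\lambda n(\rho-\epsilon/\rho)+\ell(\ell+1)$.
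\end{proof}

\subsection{Proof of Theorem~\ref{thm:clique}}

Any $\rho n$ vertices span fewer than $\rho^2n^2/2$ edges, so there is nothing to test unless $\epsilon<\rho^2/2$.

\begin{clique-precise}[Precise formulation]
For $0<\epsilon<\rho^2/2$,
\[
\mathcal S_{\rho\textsc{-Clique}}(n,\epsilon)=\mathcal S_{\rho\textsc{-IndepSet}}(n,\epsilon)=O\left(\frac{\rho^3}{\epsilon^2}\ln^2\frac\rho\epsilon\right).
\]
\end{clique-precise}

\begin{proof}
Let $s=\lceil c\,\frac{\rho^3}{\epsilon^2}\ln^2\frac\rho\epsilon\rceil$ for a large absolute constant $c$. We may assume $s\le n$, since otherwise the tester can read all of $G$. Set
\[
z=\frac{\epsilon}{4\rho^2}<\frac18,\qquad m=z^2\rho s,\qquad\ell=\lceil\log_2(zs)\rceil.
\]
We have $\rho/\epsilon>2$ and $m\ge\frac c{16}\ln^2\frac\rho\epsilon$. Also $zs=\Theta(c\,\frac\rho\epsilon\ln^2\frac\rho\epsilon)$, so $\ell=O(\ln c+\ln\frac\rho\epsilon)$. For $c$ large enough it follows that $\ell\ge2$ and $m\ge\ell(\ell+1)\ge6$. The tester accepts when $G[S]$ has an independent set of size at least $t=(1-z)\rho s$.

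Suppose $G$ has an independent set $I$ of size $\rho n$. The hypergeometric variable $|S\cap I|$ has mean $\rho s$ and variance at most $\rho s$. By Chebyshev's inequality, it is less than $t$ with probability at most $\rho s/(z\rho s)^2=1/m<1/3$.

Suppose instead that $G$ is $\epsilon$-far from \textsc{$\rho$-IndepSet}. For $\lambda=zs/n$ we have $2^\ell\ge\lambda n$ and $\lambda n\epsilon/\rho=4m>\ell(\ell+1)$. So Lemma~\ref{lem:count} applies and gives
\[
\ln Z_G(zs/n)\le z\rho s-4m+\ell(\ell+1)\le z\rho s-3m.
\]
Since $\ln(1+z)\ge z(1-z)$, we also have
\[
t\ln(1+z)\ge z(1-z)^2\rho s\ge z\rho s-2m.
\]
By~\eqref{eq:markov}, the tester accepts with probability at most $e^{-m}<1/3$.
\end{proof}

\begin{remark}
The tester in~\cite{BS25} uses the threshold $\rho s$, which is larger than $t$, so our soundness bound applies to it too. Their formulation in terms of densest subgraphs follows by taking $\rho=k/n$ and $\epsilon=\delta\rho^2/4$. For $k\ge2$ and $0<\delta\le1$, a sample of $O(\frac n{\delta^2k}\ln^2\frac{4n}{\delta k})$ vertices separates graphs with a $k$-clique from graphs in which every $k$ vertices span at most $(1-\delta)\binom k2$ edges.
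\end{remark}

\section{Testing \texorpdfstring{$k$}{k}-Colorability}\label{sect:col}

For Theorem~\ref{thm:col} we apply Lemma~\ref{lem:chain} to a polynomial that counts colorable sets. Let
\[
Y_G(\lambda)=\sum_{\substack{U\subseteq V\\ G[U]\text{ is $k$-colorable}}}\lambda^{|U|}.
\]

\subsection{Coloring Lemma}

\begin{lemma}[Coloring Lemma]\label{lem:color}
Let $0<\lambda\le1$, and let $\ell\ge1$ be an integer with $\lambda n\le2^\ell\le2\lambda n$. If $Y_G(\lambda)\ge(1+\lambda)^n/6$, then some map $V\to[k]$ leaves at most $10kn\,\ell(\ell+1)/\lambda$ edges of $G$ monochromatic.
\end{lemma}

\begin{proof}
Let $H$ be the graph on $V\times[k]$ that joins $(u,i)$ to $(v,i)$ for all $uv\in E$ and $i\in[k]$. For $B\subseteq V\times[k]$, call $U\subseteq V$ \emph{$B$-colorable} if $G[U]$ has a proper coloring $\varphi$ with $(u,\varphi(u))\in B$ for all $u\in U$. Let $Z(B)\ge1$ be the sum of $\lambda^{|U|}$ over these sets $U$, so that $Z(V(H))=Y_G(\lambda)$.

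The function $Z$ is $\lambda$-branching. To see this, let $a=(v,i)\in B$, and suppose $U$ is $B$-colorable but not $(B\setminus\{a\})$-colorable. Then $v\in U$, and a coloring of $U$ from $B$ must give $v$ the color $i$. Hence $U\setminus\{v\}$ is $(B\setminus N[a])$-colorable, and~\eqref{eq:branch} follows.

Take the sets $B_j$ from Lemma~\ref{lem:chain}, and let $P_j$ be the projection of $B_j$ to $V$. Every $B_j$-colorable set lies in $P_j$, so for $1\le j\le\ell$,
\[
(1+\lambda)^n/6\le Z(V(H))\le(1+\lambda)^{|P_j|}\exp(\lambda2^{-j}kn).
\]
Using $\ln(1+\lambda)\ge\lambda/2$, $\ln6<2$, and $1/\lambda\le2^{1-j}n$, we get
\[
n-|P_j|\le2^{1-j}kn+4/\lambda\le10kn\,2^{-j}.
\]
This bound on $n-|P_j|$ also holds trivially for $j=0$.

Give each $v\in P_j\setminus P_{j-1}$ the level $j$ and a color $\varphi(v)$ with $(v,\varphi(v))\in B_j$. At most $n-|P_{j-1}|\le20kn\,2^{-j}$ vertices have level $j$. Each of them has at most $\Delta(B_j)$ neighbors of its own color whose level is at most $j$. The number of monochromatic edges is therefore at most
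\[
\sum_{j=1}^{\ell}20kn\,2^{-j}\cdot\frac{j2^j}{\lambda}=\frac{10kn\,\ell(\ell+1)}{\lambda}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:col}}

A random coloring has fewer than $n^2/(2k)$ monochromatic edges on average, so there is nothing to test unless $\epsilon<1/(2k)$.

\begin{col-precise}[Precise formulation]
For $0<\epsilon<1/(2k)$,
\[
\mathcal S_{k\textsc{-Colorable}}(n,\epsilon)=O\left(\frac k\epsilon\ln^2\frac1\epsilon\right).
\]
\end{col-precise}

\begin{proof}
Let $s=\lceil c\,\frac k\epsilon\ln^2\frac1\epsilon\rceil$ for a large absolute constant $c$, and assume again that $s\le n$. The tester accepts when $G[S]$ is $k$-colorable, so it never rejects a $k$-colorable graph. We show that if it accepts $G$ with probability at least $1/3$, then $G$ is not $\epsilon$-far from $k$-colorable.

Let $\lambda=s/(2n)$, and let $T$ contain each vertex independently with probability $\lambda/(1+\lambda)$. Since $\E[|T|]\le s/2$, we have $|T|\le s$ with probability at least $1/2$. Conditioned on any size at most $s$, the set $T$ is distributed as a random subset of $S$ of that size. Hence
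\[
\frac{Y_G(\lambda)}{(1+\lambda)^n}=\Pr\big[G[T]\text{ is $k$-colorable}\big]\ge\frac12\cdot\frac13.
\]
Lemma~\ref{lem:color} with $\ell=\lfloor\log_2s\rfloor$ gives a coloring with at most $20kn^2\ell(\ell+1)/s$ monochromatic edges. As $k<1/\epsilon$, we have $\ell=O(\ln c+\ln\frac1\epsilon)$, so this number is less than $\epsilon n^2$ when $c$ is large enough.
\end{proof}

\end{document}
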